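\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\newcommand{\pw}{\operatorname{pw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Layer}{\operatorname{Layer}}

\title{On the pathwidth of graphs coverable by $k$ shortest paths:\\
a short proof of a quadratic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumas, Foucaud, Perez and Todinca proved that a graph has pathwidth $O(3^k)$ if
$k$ shortest paths cover its edges, and $O(k\cdot 3^k)$ if they cover its
vertices. We give a short, self-contained proof of both statements, by induction
on $k$, using only the triangle inequality and averaging. It yields the bound
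$20k(k+1)$ in both cases, which also improves the best previous bounds,
$O(k^2\log k)$ for edges and $O(k^3)$ for vertices.
\end{abstract}

\section{Introduction}

Covering a graph with few paths is a classical algorithmic task. If the paths
are arbitrary, such a cover says little about the graph, since one path suffices
for a clique or a grid. The situation changes when they must be \emph{shortest}
paths, as in the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Isometric Path Cover}\\
\textbf{\textsf{Input}}: A graph $G$, together with a number $k$.\\
\textbf{\textsf{Question}}: Is $V(G)$ the union of the vertex sets of $k$
shortest paths of $G$?
\end{minipage}}
\end{center}

Dumas, Foucaud, Perez and Todinca~\cite{DFPT} discovered that the positive
instances have pathwidth $O(k\cdot 3^k)$, and pathwidth $O(3^k)$ if the paths
cover all edges. They bound the size of every layer of a breadth-first search,
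by colouring and rerouting shortest paths, arranging these paths in a labelled
branching tree, and counting its leaves. Hatzel and Pilipczuk~\cite{HP} adapted
this strategy to a coarse version of the problem.

Polynomial bounds came later. For edge-coverings, Baste, De Meyer, Giocanti,
Objois and Picavet~\cite{BDGOP} found $O(k^4)$ vertices whose deletion leaves
pathwidth $O(k)$. Chen, Foucaud, Hung, Klasing, Lorieau and
Rossmanith~\cite{CFHKLR} observed that a theorem of Campbell et al.~\cite{growth}
on graphs of linear growth gives \emph{treewidth} $O(k^2)$. Combining this with
an extension of the branching construction of~\cite{DFPT}, they obtained
pathwidth $O(k^3)$ for vertex-coverings. Combining it with the deletion set
of~\cite{BDGOP}, they obtained $O(k^2\log k)$ for edge-coverings. They also
proved a lower bound of $\Omega(k\log k)$ in both settings.

\paragraph{Our results}
We prove the two main theorems of~\cite{DFPT} in the following stronger form,
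without using any of the results above.

\begin{theorem}\label{thm:edge}
If $k$ shortest paths of a graph $G$ together contain all its \textbf{edges},
then $\pw(G)\le 20k(k+1)$.
\end{theorem}

\begin{theorem}\label{thm:vertex}
If $k$ shortest paths of a graph $G$ together contain all its \textbf{vertices},
then $\pw(G)\le 20k(k+1)$.
\end{theorem}

The proof cuts the graph along layers of size $O(k)$ into pieces that each miss
one of the $k$ paths, and then applies induction to the pieces. No path is
rerouted, and edge-coverings need no separate argument.

Several ingredients have precedents. Breadth-first layers form the bags
in~\cite{DFPT}, and cutting one covering path off from most of the graph is the
plan of~\cite{BDGOP}. Finding a small layer by averaging is standard. It is the
key step in~\cite{growth}, and the linear growth of balls that makes it
applicable here (case~(b) of Lemma~\ref{le:thin}) was noted in~\cite{CFHKLR}.
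What we add is a choice of root and scale for which small layers recur at all
distances from the root, while balls at the same scale miss a covering path.
This is what makes the induction possible.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:proof} proves both
theorems. Section~\ref{sec:algo} comments on the algorithmic applications, and
Section~\ref{sec:concl} on what remains open.

\section{Preliminaries and notations}\label{sec:prelim}

All graphs are finite, undirected and unweighted. We write $G[U]$ for the
subgraph of $G$ induced by a vertex set $U$. A family of paths \emph{covers} $U$
if each vertex of $U$ lies on one of them. The paths may intersect, and they may
use vertices outside $U$.

\paragraph{Path decompositions}
A \emph{path decomposition} of a graph $H$ is a non-empty sequence of subsets of
$V(H)$, its \emph{bags}, such that each vertex occurs in a non-empty interval of
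the sequence and the two ends of each edge share a bag. Its \emph{width} is the
largest size of a bag minus one. The \emph{pathwidth} $\pw(H)$ is the least
possible width. We use the following immediate fact.

\begin{itemize}
\item[(F1)] If every component of $H-X$ has pathwidth at most $p$, where
$p\ge0$, then $\pw(H)\le p+|X|$.
\end{itemize}
Indeed, it suffices to concatenate decompositions of the components and to add
$X$ to every bag.

\paragraph{Layers}
Let $G$ be a connected graph. The distance $\dist$ is \emph{always measured in
$G$}, even when we work with a subgraph. For a vertex $z$ and an integer $r$, let
\[
\Layer(z,r)=\{u\in V(G)\mid \dist(z,u)=r\}.
\]
We need two facts about layers.

\begin{itemize}
\item[(F2)] The distance between two vertices of a shortest path $\mu$ equals
their distance along $\mu$. In particular, if $x$ lies on $\mu$, then each
$\Layer(x,r)$ contains at most two vertices of $\mu$.
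\item[(F3)] If a connected subgraph of $G$ avoids $\Layer(z,r)$ and has a vertex
at distance less than $r$ from $z$, then all its vertices are at distance less
than $r$ from $z$.
\end{itemize}
The first holds because subpaths of shortest paths are shortest, the second
because $\dist(z,\cdot)$ changes by at most one along an edge.

\section{Edge- and vertex-covering with $k$ shortest paths}\label{sec:proof}

In the two lemmas of this section, $G$ is a fixed connected graph and
$U\subseteq V(G)$ is covered by shortest paths $\mu_1,\dots,\mu_k$ of $G$. As
in~\cite{DFPT}, we call them the \emph{base paths}. The induction will shrink $U$
but never change $G$, so the base paths remain shortest paths throughout.

\subsection{Warm-up: Small layers}

If all base paths pass through a vertex $z$, then by (F2) every layer around $z$
has at most $2k$ vertices in $U$. If they only pass near $z$, a similar bound
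holds on average.

\begin{lemma}[Small layer lemma]\label{le:thin}
Let $z$ be a vertex of $G$ and $I$ be a set of $w\ge1$ consecutive integers.
Suppose that
\begin{itemize}
\item[(a)] every base path has a vertex within distance $2w$ of $z$, or
\item[(b)] $\max I\le 2w$.
\end{itemize}
Then $|U\cap\Layer(z,r)|\le 10k$ for some $r\in I$.
\end{lemma}

\begin{proof}
Write $I=\{D,\dots,D+w-1\}$ and $A=\bigcup_{r\in I}\Layer(z,r)$. Let $\mu$ be a
base path meeting $A$. Under either hypothesis, $\mu$ has a vertex $x$ with
$\dist(z,x)\le 2w$. By the triangle inequality, every $u\in A$ satisfies
\[
D-2w\le \dist(x,u)\le D+3w-1.
\]
This leaves $5w$ possible values, so by (F2) at most $10w$ vertices of $\mu$ lie
in $A$. Hence $|U\cap A|\le 10kw$, and one of the $w$ layers forming $A$ has at
most $10k$ vertices in $U$.
\end{proof}

\subsection{Quadratic bound}

Informally, we take a smallest ball centred on $\mu_1$ that meets all base
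paths, say of radius about $2w$. By case~(a), small layers around its centre cut
$U$ into slices of thickness less than $2w$. The path $\mu_1$ crosses each slice
at most twice, and by case~(b) one more small layer encloses each crossing. A
piece that is not enclosed misses $\mu_1$. A piece that is enclosed lies in a
ball too small to meet all base paths.

\begin{lemma}\label{le:main}
If $U$ is covered by $k\ge 0$ shortest paths of $G$, then $\pw(G[U])\le f(k)$,
where $f(k)=20k(k+1)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$ then $U$ is empty, so assume $k\ge1$.

Let $w$ be the least positive integer for which some vertex $a$ of $\mu_1$ is
within distance $2w$ of every base path, and fix such a vertex $a$. By the
minimality of $w$,
\begin{equation}\label{eq:min}
\text{if $w\ge2$, every vertex of $\mu_1$ is at distance more than $2w-2$ from
some base path.}\tag{$*$}
\end{equation}

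Set $r_0=0$. For each $q\ge1$, apply Lemma~\ref{le:thin}(a) to $a$ to choose
$r_q\in\{qw,\dots,qw+w-1\}$ with $|U\cap\Layer(a,r_q)|\le10k$. For $q\ge0$, define
\[
L_q=U\cap\Layer(a,r_q)
\qquad\text{and}\qquad
S_q=\{u\in U\mid r_q<\dist(a,u)<r_{q+1}\}.
\]
The sets $L_0,S_0,L_1,S_1,\dots$ are pairwise disjoint, their union is $U$, and
$|L_q|\le10k$ for all $q$. At most $2w-2$ integers lie strictly between $r_q$ and
$r_{q+1}$.

\begin{claim}\label{cl:slice}
For every $q\ge0$, we have $\pw(G[S_q])\le f(k-1)+20k$.
\end{claim}

\begin{proofclaim}
If $w=1$ then $S_q$ is empty, so assume $w\ge2$. Consider the vertices $u$ of
$\mu_1$ with $r_q<\dist(a,u)<r_{q+1}$. Since $a$ lies on $\mu_1$, by (F2) they
form two possibly empty subpaths of $\mu_1$, one on each side of $a$, each with
at most $2w-2$ vertices. For $i\in\{1,2\}$, let $z_i$ be a middle vertex of the
$i$th subpath, or $z_i=a$ if that subpath is empty. Then every vertex of $\mu_1$
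in $S_q$ is within distance $w-1$ of $z_1$ or $z_2$.

By Lemma~\ref{le:thin}(b), there is $t_i\in\{w,\dots,2w-1\}$ with
$|U\cap\Layer(z_i,t_i)|\le10k$. Hence the set
\[
X=S_q\cap\bigl(\Layer(z_1,t_1)\cup\Layer(z_2,t_2)\bigr)
\]
has at most $20k$ vertices.

Let $C$ be a component of $G[S_q]-X$. We show that $C$ is disjoint from some base
path. We may assume that $C$ meets $\mu_1$. Then, for some $i$, it has a vertex
at distance at most $w-1<t_i$ from $z_i$. As $C$ avoids $\Layer(z_i,t_i)$, by
(F3) all its vertices are within distance $t_i-1\le 2w-2$ of $z_i$. Since $z_i$
lies on $\mu_1$, \eqref{eq:min} gives a base path disjoint from $C$.

Thus $V(C)$ is covered by $k-1$ shortest paths of $G$, and $\pw(C)\le f(k-1)$ by
induction. The claim follows from (F1).
\end{proofclaim}

For each $q$, take a path decomposition of $G[S_q]$ given by
Claim~\ref{cl:slice} (a single empty bag if $S_q=\emptyset$), and add
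$L_q\cup L_{q+1}$ to all its bags. This gives a path decomposition
$\mathcal P_q$ of $G_q=G[L_q\cup S_q\cup L_{q+1}]$. Concatenate
$\mathcal P_0,\dots,\mathcal P_n$, where $n=|V(G)|$.

Every vertex of $G[U]$ belongs to one of $G_0,\dots,G_n$. So does every edge,
because its ends lie in equal or consecutive layers around $a$. A vertex of
$S_q$ occurs only in $\mathcal P_q$. A vertex of $L_q$ occurs in all bags of
$\mathcal P_q$, in all bags of $\mathcal P_{q-1}$ if $q\ge1$, and nowhere else.
We have therefore built a path decomposition of $G[U]$, of width at most
\[
f(k-1)+20k+20k=f(k).\qedhere
\]
\end{proof}

\paragraph{Proof of Theorems~\ref{thm:edge} and~\ref{thm:vertex}}
Each component of the given graph is covered, in the same sense as the whole
graph, by at most $k$ of its own shortest paths. By (F1) we may therefore assume
that $G$ is connected. We may also assume that it has at least two vertices,
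since otherwise $\pw(G)\le0$. Every vertex is then an end of an edge, so paths
that cover the edges also cover the vertices. Both theorems now follow from
Lemma~\ref{le:main} with $U=V(G)$.\qed

\section{Algorithmic consequences}\label{sec:algo}

Dumas et al.~\cite{DFPT} deduce from their bound that \textsc{Isometric Path
Cover} is in XP for the parameter $k$, and that it is fixed-parameter tractable
when the ends of the paths are prescribed. They obtain the same results for
\textsc{Strong Geodetic Set}. Their algorithms first use a breadth-first search
either to reject the input or to find a decomposition of width bounded in terms
of $k$. They then solve a monadic second-order optimization problem on this
decomposition.

Our proof uses only selected layers. It does not reprove their exponential bound
on the size of \emph{all} layers, and it needs the base paths in order to build
a decomposition. Theorem~\ref{thm:vertex} nevertheless suffices for these
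applications. Given an $n$-vertex graph and an integer $t$, Bodlaender's
algorithm~\cite{Bod} runs in time $g(t)\cdot n$, for a computable function $g$,
and either returns a tree decomposition of width at most $t$ or correctly
reports that there is none. As treewidth is at most pathwidth, this algorithm
can replace the breadth-first search, with $t=20p(p+1)$ when $p$ paths are
sought. The rest of the argument of~\cite{DFPT} is unchanged.

\section{Conclusion}\label{sec:concl}

By our theorems and the lower bound of~\cite{CFHKLR}, the largest pathwidth of a
graph coverable by $k$ shortest paths lies between $\Omega(k\log k)$ and
$O(k^2)$, for edges as well as for vertices. Any polynomial bound has to avoid
some breadth-first layers, since a single layer can have $2^k$
vertices~\cite{DFPT}.

We leave open whether $O(k\log k)$ is the right upper bound. Our induction pays
$O(k)$ in width to discard one base path. To close the gap, it would be enough
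to discard a constant fraction of the base paths at a cost of $O(k\log k)$.

\end{document}
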